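\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\integer}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Gg}{\mathsf{G}}
\newcommand{\source}{\mathsf{s}}
\newcommand{\target}{\mathsf{t}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\IG}{{\wedge\Gg}}
\newcommand{\ghost}{\mathcal{L}_s B\Gg}

\begin{document}

\title{Step Functions and the Ghost Loop Space of an Orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lupercio and Uribe showed that the classifying space of the inertia groupoid
of an orbifold, regarded as a space of labeled configurations on the circle,
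is weakly $S^1$-equivalent to the ghost loop space. We prove this by writing
down a homotopy inverse and a homotopy. The only tool is path lifting: we use
no charts, no gluing theorem, and no previous knowledge of the case of a finite
group. The argument gives an actual homotopy equivalence, and it applies to
every second countable \'etale Lie groupoid.
\end{abstract}

\maketitle

\section{Introduction}

The inertia orbifold, which goes back to Kawasaki \cite{Kawasaki}, parametrizes
the points of an orbifold together with their automorphisms. If the orbifold is
presented by a groupoid $\Gg$, its inertia orbifold is presented by the groupoid
$\IG$ of automorphisms in $\Gg$ and conjugations between them. The homotopy
types of the two orbifolds are those of the classifying spaces $B\Gg$ and
$B\IG$.

An automorphism traces out a loop in $B\Gg$ whose projection to the orbit space
of $\Gg$ is constant. Loops with this property are called \emph{ghost loops},
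and they form a space $\ghost$. Following an idea of Segal and Burghelea,
Lupercio and Uribe \cite{LU} describe $B\Gg$ as a space of particles in an
interval labeled by arrows of $\Gg$, and $B\IG$ as the analogous space
$\CC_{S^1}(\Gg)$ for the circle. Cutting the circle at a variable point turns a
configuration into a ghost loop. This defines a map
$\nu\colon\CC_{S^1}(\Gg)\to\ghost$, and their main result is the following.

\begin{theorem}[Lupercio--Uribe]\label{main}
For an orbifold groupoid $\Gg$, the map
\[
\nu\colon B\IG\cong\CC_{S^1}(\Gg)\longrightarrow\ghost
\]
is a weak homotopy equivalence. It is $S^1$-equivariant, and it induces a weak
homotopy equivalence of $S^1$-Borel constructions.
\end{theorem}

The purpose of this paper is to give a direct proof. We regard a configuration
in the interval as the set of jumps $p(f)$ of a step function $f$ whose values
are arrows with a common source. Two step functions $f,f'$ with the same source
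are joined by a canonical path $f*_\theta f'$: write one after the other and
slide a window of length one across them. A ghost loop $\gamma$ lifts to a path
$\lambda$ of step functions \emph{all having the same source}, and
$\lambda(1)=a\lambda(0)$ for an automorphism $a$. The pair $(a,\lambda(0))$
determines a point $r(\gamma)$ of $B\IG$, and
\[
H_\tau(\gamma)(\theta)
 =p\Big(\lambda(\theta)*_\tau\big(\lambda(0)*_\theta\lambda(1)\big)\Big)
\]
deforms $\gamma$ into $\nu r(\gamma)$. All that remains is to check that these
formulas are well defined and continuous. They give more than
Theorem~\ref{main}.

\begin{theorem}\label{strong}
Let $\Gg$ be an \'etale groupoid whose space of objects is compactly generated
and Hausdorff, and whose orbits contain no nonconstant paths. Then $\nu$ is a
homotopy equivalence of compactly generated spaces.
\end{theorem}

The proof ends in Section~\ref{ghostsection}. There we also show that the
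equivalence can be made equivariant for any finite subgroup of $S^1$, and that
the condition on orbits cannot be omitted. In Section~\ref{homologysection} we
recover the application to Hochschild and cyclic homology.

The only earlier proof of Theorem~\ref{main} known to us is the one in
\cite[\S5.1]{LU}, for which its authors acknowledge the help of Moerdijk. It
takes an atlas of linear charts closed under finite intersections
\cite{MoerdijkPronk}, contracts each chart in order to invoke the theorem for a
finite group, and assembles the local equivalences by Segal's theorem on open
covers \cite{Segal68} and the homotopy invariance of geometric realization.
None of these results is used here.

Several of our ingredients are borrowed. For a group, step functions were
introduced by Hartman and Mycielski \cite{HM}, and they are a known description
of Segal's space $EG$ \cite{Segal68,Segal70,BrownMorris}. The open sets in
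Lemma~\ref{local} are a variant of the Hartman--Mycielski neighborhoods.
Drinfeld \cite{Drinfeld} describes general simplicial and cyclic realizations in
the same spirit. Lifting a loop to a universal bundle and recording its holonomy
is the usual approach to \emph{free} loops in a classifying space. The closest
instances we know are those of Lupercio, Uribe and Xicot\'encatl
\cite[Thm.~2.3]{LUX} for global quotients and of Gruher \cite[App.~A]{Gruher}
for groups. The proof in \cite{LUX} concludes by comparing two fibrations over
$B\Gg$. This is not possible for ghost loops, because the fibers of
$\ghost\to B\Gg$ jump with the isotropy group. The formula for $H$ takes the
place of that comparison.

\section{Groupoids}

A topological groupoid $\Gg$ has a space of objects $\Gg_0$, a space of arrows
$\Gg_1$, and source and target maps $\source,\target$. We compose from left to
right, so $gh$ is defined when $\target(g)=\source(h)$. The groupoid is
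\emph{\'etale} if $\source$ and $\target$ are local homeomorphisms. In that case
$\Gg_1$ is covered by \emph{bisections}, that is, open sets on which both
$\source$ and $\target$ are injective.

As in \cite{LU}, an \emph{orbifold groupoid} is a smooth \'etale groupoid with
finitely many arrows between any two objects; manifolds are Hausdorff and second
countable. Such a groupoid satisfies the hypotheses of Theorem~\ref{strong}.
Indeed $\source^{-1}(x)$ is discrete, hence countable, so every orbit is
countable, and a path in a manifold with countable image is constant. (For the
groupoid of an orbifold atlas second countability is not needed, since an orbit
meets each chart in a finite set.)

\emph{From now on $\Gg$ satisfies the hypotheses of Theorem~\ref{strong}.}
We write $\Gg_n$ for the space of strings of $n$ composable arrows, and
$B\Gg=|\Gg_*|$. We put $I=[0,1]$ and $S^1=\real/\integer$, and we use the
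simplices
\[
\Delta_n=\{\mathbf u=(u_1,\dots,u_n) :
 0=u_0\le u_1\le\dots\le u_n\le u_{n+1}=1\},
\]
whose $i$-th face is $u_i=u_{i+1}$. We work with compactly generated spaces, so
that the continuity of a map on a fiber product of realizations can be checked
on simplices (see the Appendix).

\section{Configuration space and step function models for groupoids}

Let $A$ be the interval $R=(0,1)$ or the circle $S^1$.

\begin{definition}
A \emph{configuration} in $A$ is a function $\alpha\colon A\to\Gg_1$ of the
following kind. Outside a finite set it is locally constant and its values are
identity arrows. At each point $u$ of that set, the \emph{label} $\alpha(u)$ is
an arrow from the object just before $u$ to the object just after $u$. The set
of configurations is denoted by $\CC_A(\Gg)$.
\end{definition}

A point $(g_1,\dots,g_n;\mathbf u)$ of $\Gg_n\times\Delta_n$ gives a
configuration in $R$: place $g_i$ at $u_i$, compose the labels that fall on the
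same point, and discard those that fall on $0$ or $1$. This rule respects faces
and degeneracies, and each configuration comes from exactly one nondegenerate
simplex and one interior point $\mathbf u$. Thus $\CC_R(\Gg)=B\Gg$ as sets, and
$\CC_R(\Gg)$ carries the topology of $B\Gg$.

\begin{definition}
Let $E$ be the set of right continuous step functions $f\colon[0,1)\to\Gg_1$,
with finitely many steps, whose values all have the same source $q(f)$. An arrow
$g$ with $\target(g)=q(f)$ acts by $(gf)(u)=g\,f(u)$. If $q(f)=q(f')$ and
$\theta\in I$, we define $f*_\theta f'\in E$ by
\[
(f*_\theta f')(u)=
\begin{cases}
f(u+\theta)&\text{if } u+\theta<1,\\
f'(u+\theta-1)&\text{if } u+\theta\ge1.
\end{cases}
\]
\end{definition}

The action is free, and
\begin{equation}\label{slide}
f*_0f'=f,\qquad f*_1f'=f',\qquad g(f*_\theta f')=gf*_\theta gf'.
\end{equation}
Let $E_n$ be the space of tuples $(h_0,\dots,h_n)$ of arrows with a common
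source, and write $(h_0,\dots,h_n;\mathbf u)$ for the function equal to $h_i$ on
$[u_i,u_{i+1})$. We topologize $E$ as a quotient of
$\bigsqcup_n E_n\times\Delta_n$. Then $q\colon E\to\Gg_0$ is continuous.

\begin{lemma}\label{continuous}
The maps $(g,f)\mapsto gf$ and $(f,f',\theta)\mapsto f*_\theta f'$ are
continuous.
\end{lemma}

\begin{proof}
On simplices the first map replaces each $h_i$ by $gh_i$. The second is
\[
(h_0,\dots,h_n;\mathbf u)*_\theta(h'_0,\dots,h'_k;\mathbf u')
 =(h_0,\dots,h_n,h'_0,\dots,h'_k;\mathbf w),
\]
where $\mathbf w$ is obtained from $(u_1,\dots,u_n,1,1+u'_1,\dots,1+u'_k)$ by
applying $v\mapsto\min(1,\max(0,v-\theta))$ to each entry.
\end{proof}

The jumps of $f\in E$ form a configuration $p(f)$ in $R$:
\[
p\colon E\to B\Gg,\qquad p(f)(u)=f(u^-)^{-1}f(u),
\]
where $f(u^-)$ is the value just before $u$. A step function is determined by
its initial value and its jumps. Hence $p(f)=p(f')$ if and only if $f'=gf$ for
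an arrow $g$, namely $g=f'(0)f(0)^{-1}$. On simplices $p$ is given by
\[
E_n\to\Gg_n,\qquad
(h_0,\dots,h_n)\mapsto(h_0^{-1}h_1,\dots,h_{n-1}^{-1}h_n)
\]
(by $\target$ if $n=0$). This map has the continuous section $h_0=1$,
$h_i=g_1\cdots g_i$, so $p$ is a quotient map.

\begin{lemma}\label{local}
The map $p$ is a local homeomorphism. If $f,f'\colon Z\to E$ are continuous and
$pf=pf'$, then the function $g\colon Z\to\Gg_1$ defined by $f'(z)=g(z)f(z)$ is
continuous.
\end{lemma}

\begin{proof}
For a bisection $U$ put $Uf=(\target|_U)^{-1}(q(f))\,f$. This defines a
homeomorphism between the open sets $q^{-1}(\target U)$ and $q^{-1}(\source U)$,
with inverse $f\mapsto U^{-1}f$. So if $O\subset E$ is open, then
$p^{-1}p(O)=\bigcup_U UO$ is open. As $p$ is a quotient map, it is an open map.

Given $f_0\in E$, choose an interval $J$ of positive length on which $f_0$ is
constant, and a bisection $U$ containing that constant. Let $O\ni f_0$ be the
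set of those $f$ that take values in $U$ on \emph{more than half} of $J$. On
simplices the length of $J\cap f^{-1}(U)$ is
\[
\sum_i 1_U(h_i)\cdot\operatorname{length}\big(J\cap[u_i,u_{i+1})\big),
\]
which is lower semicontinuous, so $O$ is open. If $f$ and $gf$ both lie in $O$,
there is a point $u$ at which $f(u)$ and $gf(u)$ both lie in $U$. These arrows
have the same target, so they are equal and $g$ is an identity. Thus $p$ is
injective on $O$, and it is a local homeomorphism.

Finally, let $z_0\in Z$ and let $U$ be a bisection containing $g(z_0)$. Near
$z_0$ the maps $f'$ and $Uf$ are continuous lifts of $pf$, and they agree at
$z_0$. By local injectivity they agree near $z_0$, and there
$g=(\target|_U)^{-1}\circ q\circ f$.
\end{proof}

\section{The inertia groupoid}

The objects of $\IG$ are the arrows $a$ with $\source(a)=\target(a)$, and its
arrows are the pairs $(a,g)\colon a\to g^{-1}ag$. So its nerve consists of the
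strings $(a,g_1,\dots,g_n)\in\Gg_{n+1}$ with $a\in\IG_0$. Replacing the
coordinate $a$ by $g_0=(g_1\cdots g_n)^{-1}a$ identifies it with the
\emph{cyclic nerve}
\[
\YY_n=\{(g_0,\dots,g_n)\in\Gg_{n+1} : \target(g_n)=\source(g_0)\},
\]
in which faces compose cyclically adjacent arrows and degeneracies insert
identities. Place $g_i$ at $u_i\in S^1$ for $0\le i\le n$, composing the labels
that fall on the same point in cyclic order. Just as for the interval, this is a
bijection from $|\YY_*|$ to $\CC_{S^1}(\Gg)$. With the resulting
topology,\footnote{In \cite{LU} the configuration spaces are identified with
these realizations, and the topology of the realizations is the one in which we
understand Theorem~\ref{main}. That paper also describes a base of open sets,
which should not be taken literally: for a finite group it would make the empty
configuration an isolated point.}
\[
B\IG\cong|\YY_*|=\CC_{S^1}(\Gg).
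\]

Let $f\in E$ and let $a$ be an automorphism of $q(f)$. Extend $f$ to $\real$ by
the rule $f(u+1)=af(u)$. The jumps of the extension are periodic, so they form a
configuration $c(a,f)$ in $S^1$. Multiplying the extension by an arrow $g$ does
not change its jumps, so
\begin{equation}\label{conjugation}
c(gag^{-1},gf)=c(a,f).
\end{equation}
On simplices the map $c\colon\IG_0\times_{\Gg_0}E\to\CC_{S^1}(\Gg)$ is given by
\[
(a,h_0,\dots,h_n)\mapsto
(h_n^{-1}ah_0,\;h_0^{-1}h_1,\dots,h_{n-1}^{-1}h_n)\in\YY_n .
\]
This has the continuous section $a=g_1\cdots g_ng_0$, $h_0=1$,
$h_i=g_1\cdots g_i$, so $c$ is a quotient map too.

For $\alpha\in\CC_{S^1}(\Gg)$ and $\theta\in S^1$, let $\theta\cdot\alpha$ be
the rotated configuration $u\mapsto\alpha(\theta+u)$, and let
$\nu(\alpha)(\theta)\in B\Gg$ be its restriction to $R$. For $\theta\in I$, the
part of the extension of $f$ that lies over $[\theta,\theta+1)$ is
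$f*_\theta af$. Therefore
\begin{equation}\label{nu}
\theta\cdot c(a,f)=c(a,f*_\theta af),\qquad
\nu\big(c(a,f)\big)(\theta)=p(f*_\theta af).
\end{equation}
Since $c$ is a quotient map, it follows that the rotation action is continuous
and that $\nu$ is a continuous map to the free loop space of $B\Gg$. By its
definition $\nu$ is $S^1$-equivariant.

\section{The ghost loop space}\label{ghostsection}

All the objects occurring in a configuration lie in one orbit. Let $\pi$ be the
resulting projection from $B\Gg$ to the orbit space, so that $\pi p(f)$ is the
orbit of $q(f)$.

\begin{definition}
The \emph{ghost loop space} $\ghost\subset\mathrm{Map}(S^1,B\Gg)$ consists of
the loops $\gamma$ for which $\pi\gamma$ is constant. A \emph{lift} of $\gamma$
is a path $\lambda\colon I\to E$ with $p\lambda(\theta)=\gamma(\theta)$.
\end{definition}

By \eqref{nu}, the map $\nu$ takes values in $\ghost$.

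\begin{lemma}\label{lifting}
Let $\gamma_0$ be a ghost loop.
\begin{enumerate}
\item The map $q$ is constant along any lift of $\gamma_0$, and any two lifts
differ by the action of a single arrow.
\item On some neighborhood $N$ of $\gamma_0$ in $\ghost$ there are lifts
$\lambda_\gamma$ such that $(\gamma,\theta)\mapsto\lambda_\gamma(\theta)$ is
continuous on $N\times I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\lambda$ lifts a ghost loop over $I$, or over a subinterval, then
$q\lambda$ is a path in one orbit, hence a constant $x$. By Lemma~\ref{local},
any other lift is $\theta\mapsto g(\theta)\lambda(\theta)$ for a path $g$ in
$\target^{-1}(x)$. This space is discrete, so $g$ is constant.

(2) By Lemma~\ref{local} there are $0=\theta_0<\dots<\theta_k=1$ and continuous
sections $\sigma_i\colon V_i\to E$ of $p$ over open sets
$V_i\supset\gamma_0([\theta_i,\theta_{i+1}])$. Let $N$ be the open set of ghost
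loops $\gamma$ with $\gamma([\theta_i,\theta_{i+1}])\subset V_i$ for all $i$. On
$[\theta_0,\theta_1]$ put $\lambda_\gamma=\sigma_0\gamma$. Once $\lambda_\gamma$
is defined on $[0,\theta_i]$, write
$\lambda_\gamma(\theta_i)=g(\gamma)\,\sigma_i\gamma(\theta_i)$. The function $g$
is continuous by Lemma~\ref{local}. Continue with
\[
\lambda_\gamma(\theta)=g(\gamma)\,\sigma_i\gamma(\theta),
\qquad\theta_i\le\theta\le\theta_{i+1}.
\]
This product is defined because $q\sigma_i\gamma$ is constant on that interval.
\end{proof}

We can now prove Theorem~\ref{strong}, in the following form.

\begin{theorem}\label{retraction}
There is a continuous map $r\colon\ghost\to\CC_{S^1}(\Gg)$ such that
$r\nu=\mathrm{id}$ and $\nu r\simeq\mathrm{id}$.
\end{theorem}

\begin{proof}
Let $\lambda$ be a lift of the ghost loop $\gamma$, and let $x$ be the constant
value of $q\lambda$. Since $p\lambda(1)=p\lambda(0)$, we have
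$\lambda(1)=a\lambda(0)$ for a unique automorphism $a$ of $x$. For
$\tau,\theta\in I$ set
\[
r(\gamma)=c\big(a,\lambda(0)\big),\qquad
H_\tau(\gamma)(\theta)
 =p\Big(\lambda(\theta)*_\tau\big(\lambda(0)*_\theta\lambda(1)\big)\Big).
\]

Any other lift has the form $g\lambda$, and using it replaces $a$ by $gag^{-1}$.
By \eqref{conjugation} and \eqref{slide}, neither formula changes. So we may
compute $r$ and $H$ locally with the lifts of Lemma~\ref{lifting}(2). For these
lifts $a$ is a continuous function of $\gamma$, by Lemma~\ref{local}, and hence
$r$ is continuous. By Lemma~\ref{continuous}, $H$ is continuous in
$(\tau,\gamma,\theta)$.

In the formula for $H$, the argument of $p$ equals $\lambda(0)*_\tau\lambda(0)$
at $\theta=0$, and it equals
$\lambda(1)*_\tau\lambda(1)=a(\lambda(0)*_\tau\lambda(0))$ at $\theta=1$. So
$H_\tau(\gamma)$ is a loop. It is a ghost loop because that argument always lies
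in $q^{-1}(x)$. Thus $H$ is a homotopy of self-maps of $\ghost$. We have
$H_0(\gamma)=p\lambda=\gamma$, and by \eqref{nu}
\[
H_1(\gamma)(\theta)=p\big(\lambda(0)*_\theta a\lambda(0)\big)
 =\nu r(\gamma)(\theta).
\]

Finally, every configuration in $S^1$ has the form $c(a,f)$. By \eqref{nu}, the
path $\theta\mapsto f*_\theta af$ is a lift of $\nu(c(a,f))$. It runs from $f$
to $af$, so $r\nu(c(a,f))=c(a,f)$.
\end{proof}

\subsection{Orbifolds}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~2 that Theorem~\ref{strong} applies to orbifold groupoids. So
$\nu$ is a weak homotopy equivalence, whether $\ghost$ has the compact-open
topology or its compactly generated refinement. Being equivariant, $\nu$ induces
a map
\[
ES^1\times_{S^1}\CC_{S^1}(\Gg)\longrightarrow ES^1\times_{S^1}\ghost
\]
of fiber bundles over $BS^1$. It is a weak homotopy equivalence on the fibers,
and therefore on the total spaces by the exact homotopy sequences.
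\end{proof}

\subsection{Complements}

A small change in the formulas gives a stronger equivariant statement.

\begin{proposition}
For every $m\ge1$ the map $\nu$ is an equivariant homotopy equivalence for the
subgroup $\integer/m\subset S^1$.
\end{proposition}

\begin{proof}
Extend a lift $\lambda$ of $\gamma$ to $\real$ by
$\lambda(\theta+1)=a\lambda(\theta)$. Define $F\colon\real\to\Gg_1$ by
\[
F(\tfrac jm+u)=\lambda(\tfrac jm)(u),\qquad j\in\integer,\quad 0\le u<\tfrac1m,
\]
and define $F_\theta\in E$ by $F_\theta(u)=F(\theta+u)$. Then $F(u+1)=aF(u)$, so
$F_\theta=F_0*_\theta aF_0$ for $\theta\in I$. The function $F_0$ is obtained
from $\lambda(0)$ by applying $f\mapsto f*_{1/m}\lambda(j/m)$ for
$j=0,\dots,m-1$ in turn, so it depends continuously on $\lambda$. Put
\[
r'(\gamma)=c(a,F_0),\qquad
H'_\tau(\gamma)(\theta)=p\big(\lambda(\theta)*_\tau F_\theta\big).
\]
As in Theorem~\ref{retraction}, these are independent of the lift and
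continuous, and $H'$ is a homotopy from the identity to $\nu r'$. If
$\lambda(\theta)=f*_\theta af$ on $I$, then $F_0=f$, so $r'\nu=\mathrm{id}$.
Rotating $\gamma$ by $1/m$ translates $\lambda$ and $F$ by $1/m$ and does not
change $a$. Hence $r'$ and $H'$ are equivariant.
\end{proof}

\begin{rem}
The proposition fails for the whole circle. If $\Gg$ is a nontrivial finite
group, the only $S^1$-fixed configuration is the empty one, whereas the
$S^1$-fixed loops form a copy of $B\Gg$.
\end{rem}

\begin{rem}
In \cite[\S5]{LU} it is conjectured that $\nu$ is a weak homotopy equivalence
for general topological groupoids. Theorem~\ref{strong} confirms this for all
second countable \'etale Lie groupoids, with no assumption of properness or of
finite isotropy. Some restriction is necessary, however. Let $\real^\delta$ be
the group $\real$ with the discrete topology, and consider the \'etale groupoid
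$\mathsf H$ of its action on the line by translations. The action is free, so
$B{\wedge\mathsf H}=B\mathsf H=(\real\times E\real^\delta)/\real^\delta$, a path
connected space with fundamental group $\real^\delta$. There is only one orbit,
so every loop in $B\mathsf H$ is a ghost loop. The ghost loop space is therefore
not path connected.
\end{rem}

\section{Hochschild and cyclic homology}\label{homologysection}

For a cyclic space $X_*$, let $HH_*(X_*)$ and $HC_*(X_*)$ be the Hochschild and
cyclic homology of the cyclic chain complex formed by the singular chains of the
spaces $X_n$. Burghelea and Fiedorowicz \cite{BF} give natural isomorphisms
\[
HH_*(X_*)\cong H_*(|X_*|),\qquad HC_*(X_*)\cong H^{S^1}_*(|X_*|),
\]
valid when the degeneracies are closed cofibrations.

Cyclic permutation of $(g_0,\dots,g_n)$ makes $\IG_*\cong\YY_*$ a cyclic space,
and the associated circle action on $|\YY_*|$ is rotation of configurations
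\cite[\S3]{Drinfeld}. For an orbifold groupoid the identity arrows are open and
closed in $\Gg_1$, so the degeneracies are inclusions of open and closed
subsets. Theorem~\ref{main} now gives the homological result of \cite{LU}.

\begin{cor}
For an orbifold groupoid $\Gg$ there are natural isomorphisms
\begin{gather*}
HH_*(\IG_*)\cong H_*(B\IG)\cong H_*(\CC_{S^1}(\Gg))\cong H_*(\ghost),\\
HC_*(\IG_*)\cong H^{S^1}_*(B\IG)\cong H^{S^1}_*(\CC_{S^1}(\Gg))
 \cong H^{S^1}_*(\ghost).
\end{gather*}
\end{cor}

\section{Appendix}

We record the standard conventions of general topology used above; see
\cite{Vogt} or \cite[\S7.9]{tomDieck}. A space is \emph{compactly generated} if
a subset is closed whenever its preimage under every continuous map from a
compact Hausdorff space is closed. No separation axiom is imposed. Products,
subspaces and compact-open mapping spaces are given the compactly generated
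refinements of their usual topologies. This does not change the continuous maps
from compact Hausdorff spaces, so it has no effect on weak homotopy
equivalences. The spaces $\Gg_n$ and $E_n$ are locally homeomorphic to $\Gg_0$,
and $\YY_n$ is closed in $\Gg_{n+1}$, so $B\Gg$, $E$ and $B\IG$ keep their usual
quotient topologies.

For compactly generated spaces the exponential law holds, and a product of two
quotient maps is a quotient map. A quotient map also remains one when restricted
over a closed subset. Since $\Gg_0$ is Hausdorff, a fiber product over $\Gg_0$
is closed in the product. Hence, if $Y'\to Y$ and $Z'\to Z$ are quotient maps of
spaces over $\Gg_0$, then
\[
Y'\times_{\Gg_0}Z'\longrightarrow Y\times_{\Gg_0}Z
\]
is a quotient map, and so is its product with the identity of $I$. This is what
allows continuity to be checked on simplices.

\begin{thebibliography}{99}

\bibitem{BrownMorris} R.~Brown and S.~A. Morris, \emph{Embeddings in
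contractible or compact objects}, Colloq. Math. \textbf{38} (1978), 213--222.

\bibitem{BF} D.~Burghelea and Z.~Fiedorowicz, \emph{Cyclic homology and
algebraic $K$-theory of spaces II}, Topology \textbf{25} (1986), 303--317.

\bibitem{tomDieck} T.~tom Dieck, \emph{Algebraic topology}, European
Mathematical Society, Z\"urich, 2008.

\bibitem{Drinfeld} V.~Drinfeld, \emph{On the notion of geometric realization},
Mosc. Math. J. \textbf{4} (2004), 619--626; arXiv:math/0304064.

\bibitem{Gruher} K.~Gruher, \emph{String topology of classifying spaces},
Ph.D. thesis, Stanford University, 2007.

\bibitem{HM} S.~Hartman and J.~Mycielski, \emph{On the imbedding of topological
groups into connected topological groups}, Colloq. Math. \textbf{5} (1958),
167--169.

\bibitem{Kawasaki} T.~Kawasaki, \emph{The signature theorem for $V$-manifolds},
Topology \textbf{17} (1978), 75--83.

\bibitem{LU} E.~Lupercio and B.~Uribe, \emph{Inertia orbifolds, configuration
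spaces and the ghost loop space}, Q. J. Math. \textbf{55} (2004), 185--201;
arXiv:math/0210222.

\bibitem{LUX} E.~Lupercio, B.~Uribe and M.~A. Xicot\'encatl, \emph{Orbifold
string topology}, Geom. Topol. \textbf{12} (2008), 2203--2247;
arXiv:math/0512658.

\bibitem{MoerdijkPronk} I.~Moerdijk and D.~A. Pronk, \emph{Simplicial cohomology
of orbifolds}, Indag. Math. (N.S.) \textbf{10} (1999), 269--293.

\bibitem{Segal68} G.~Segal, \emph{Classifying spaces and spectral sequences},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{34} (1968), 105--112.

\bibitem{Segal70} G.~Segal, \emph{Cohomology of topological groups}, Symposia
Mathematica, Vol.~IV, Academic Press, London, 1970, 377--387.

\bibitem{Vogt} R.~M. Vogt, \emph{Convenient categories of topological spaces for
homotopy theory}, Arch. Math. (Basel) \textbf{22} (1971), 545--555.

\end{thebibliography}

\end{document}
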